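\documentclass[final,12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,a4wide,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\wt}{{\mathtt{wt}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{{\mathcal{C}}}

\begin{document}

\title{Constacyclic codes with a linear designed distance have a small dual distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cyclic and constacyclic codes with a large minimum distance and a large dual distance are usually obtained by applying a BCH-type bound to a well-chosen defining set. In this paper, it is proved that this method cannot produce asymptotically good codes with asymptotically good duals. A designed distance $\Delta$ that is at least as large as the BCH, Hartmann-Tzeng, Roos and van Lint-Wilson bounds is introduced. For every $q$-ary constacyclic code of length $n$ prime to $q$, it is shown that $\Delta\geq \delta n+2$ forces the true dual distance to be at most $2n^{1-\delta^2/(128\ln(q+1))}$. Furthermore, self-dual codes of this kind over a fixed field have $\Delta=O(n\sqrt{\log\log n/\log n})$. As a by-product, the ternary self-dual negacyclic codes of Chen, Sun, Xie, Chen and Ding defined by Hamming weights are shown to have $\Delta=O(n^{0.733})$.
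\end{abstract}

\section{Introduction}

Let $q$ be a prime power and let $\lambda$ be a nonzero element of the finite field $\gf(q)$. A $q$-ary {\it $\lambda$-constacyclic code} of length $n$ is an ideal $\C$ of $\gf(q)[x]/(x^n-\lambda)$, where each polynomial is identified with its vector of coefficients. The code is {\it cyclic} if $\lambda=1$ and {\it negacyclic} if $\lambda=-1$. Its minimum distance is denoted by $d(\C)$, and that of its dual $\C^\perp$ by $d^\perp$. A family of codes of growing length is {\it asymptotically good} if both the dimension and the minimum distance grow linearly with $n$.

Much recent work is devoted to codes of rate near $1/2$ for which $d(\C)$ and $d^\perp$ are both large, and in particular to self-dual codes. Lower bounds of order $\sqrt n$ were obtained for constacyclic codes by Chen, Sun, Xie, Chen and Ding \cite{CSXCD}, and for self-dual cyclic codes in \cite{CD,WSZCD}. Xu and Fang \cite{XF} and Song \cite{Song} reached $n^{1-o(1)}$ for special lengths. The main tool in these papers is the BCH bound, which reads a lower bound off the defining set. Stronger tools of the same kind are due to Hartmann and Tzeng \cite{HT}, Roos \cite{Roos}, and van Lint and Wilson \cite{vLW}. The natural goal is a bound linear in $n$. This would also settle the old question whether good cyclic codes exist (see \cite{EKL}).

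The classical negative results concern special defining sets or special lengths. Lin and Weldon proved that long primitive BCH codes are bad \cite{LW}. Berman proved that cyclic codes are bad when the lengths have bounded prime divisors \cite{Berman}. On the other hand, Berlekamp and Justesen found long cyclic codes that are better than BCH codes \cite{BJ}. These results leave open whether a cleverer length or defining set could reach the goal.

The objectives of this paper are the following:
\begin{enumerate}
\item Describe by one parameter what the above bounds can prove about a code.
\item Decide whether this parameter can be linear for a code and for its dual.
\end{enumerate}
The main contributions of this paper are the following:
\begin{enumerate}
\item A designed distance $\Delta(\C)\leq d(\C)$ that dominates the above bounds is defined, and
$$
\Delta(\C)\leq 8n\sqrt{\frac{\ln(q+1)\,\ln(2n/d^\perp)}{\ln(d^\perp/2)}}+2
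$$
is proved for every constacyclic code with $\gcd(n,q)=1$ and $d^\perp\geq 3$. No other assumption is made on the length, the rate or the defining set.
\item It follows that a linear designed distance forces dual codewords of weight at most $n^{1-\Omega(1)}$. Hence none of these bounds can prove that a family of self-dual constacyclic codes is asymptotically good.
\end{enumerate}
The question whether asymptotically good constacyclic codes exist is not decided here.

The rest of this paper is organized as follows. Section \ref{sec2} contains auxiliary results. Section \ref{sec3} introduces the designed distance and bounds it in terms of the sumsets inside the defining set. Section \ref{sec4} shows that a large sumset forces a small dual distance, and proves the main theorem. Section \ref{sec5} treats self-dual codes and the codes of \cite{CSXCD}. Section \ref{sec6} concludes the paper.

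\section{Preliminaries}\label{sec2}

Throughout, $\gcd(n,q)=1$ and $\C$ is a $q$-ary $\lambda$-constacyclic code of length $n$ with $0<\dim(\C)<n$. Let $r$ be the order of $\lambda$, and let $\beta$ be a primitive $rn$-th root of unity with $\beta^n=\lambda$. The roots of $x^n-\lambda$ are $\beta^{1+ri}$ with $i\in\Z_n$, and we index them by $i$. If $g(x)$ is the generator polynomial of $\C$, the {\it defining set} of $\C$ and its complement are
$$
Z=\{i\in\Z_n:~g(\beta^{1+ri})=0\},\qquad T=\Z_n\setminus Z.
$$
Both sets are nonempty. Both are invariant under the permutation
$$
\varphi(i)=qi+(q-1)/r
$$
of $\Z_n$, since $q(1+ri)=1+r\varphi(i)$.

The dual distance enters our proofs only through the following lemma. The use of subgroups to find light codewords goes back to Berman \cite{Berman}.

\begin{lemma}\label{lem:coset}
Let $H$ be a subgroup of $\Z_n$ of index at most $d^\perp/2$. Then every coset of $H$ contains at least $|H|d^\perp/(2n)$ elements of $T$.
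\end{lemma}

\begin{proof}
Put $v_i=(\beta^{(1+ri)s})_{0\leq s<n}$. The vectors $v_i$ with $i\in Z$ span the extension of $\C^\perp$ to $\gf(q)(\beta)$, which also has minimum distance $d^\perp$. Let $h=|H|$ and $t=|T\cap(a+H)|$. The $h$ vectors $v_i$ with $i\in a+H$ form a basis of the space of all vectors $(v_a(s)f(s \bmod h))_s$, where $f$ is an arbitrary function on $\Z_h$. Those with $i\in Z$ span a subspace of codimension $t$. If $t<h$, this subspace contains a nonzero vector whose function $f$ is supported on at most $t+1$ points. Hence $d^\perp\leq (t+1)n/h$. This also holds if $t=h$. Since $hd^\perp/n\geq 2$, we get that $t\geq hd^\perp/n-1\geq hd^\perp/(2n)$.
\end{proof}

Write $e(x)=\exp(2\pi\sqrt{-1}\,x/n)$. For a complex function $f$ on $\Z_n$, let $\widehat f(u)=\sum_x f(x)e(ux)$. For nonempty $A,B\subseteq\Z_n$ with indicator functions $1_A$ and $1_B$, define
$$
W_{A,B}(u)=\frac{|\widehat{1_A}(u)|\,|\widehat{1_B}(u)|}{n\sqrt{|A||B|}}.
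$$
By the Cauchy-Schwarz inequality and Parseval's identity, $\sum_u W_{A,B}(u)\leq 1$. The next lemma is standard.

\begin{lemma}\label{lem:mix}
Let $A+B\subseteq Z$, where $A$ and $B$ are nonempty, and let $\nu$ be a probability distribution supported on $T$. Then
$$
\sum_{u\neq 0}W_{A,B}(u)\,|\widehat\nu(u)|\geq \frac{\sqrt{|A||B|}}{n}.
$$
\end{lemma}

\begin{proof}
We have
$$
0=\sum_{a\in A,\,b\in B}\nu(a+b)=\frac1n\sum_u\overline{\widehat\nu(u)}\,\widehat{1_A}(u)\widehat{1_B}(u).
$$
The term $u=0$ equals $|A||B|/n$. The desired result follows from the triangle inequality.
\end{proof}

A set $\Lambda\subseteq\Z_n$ is {\it dissociated} if $\sum_{u\in\Lambda}\epsilon_uu\neq0$ whenever the coefficients $\epsilon_u\in\{0,1,-1\}$ are not all zero. The following lemma is due to Chang \cite{Chang}. We include its proof to fix the constant.

\begin{lemma}\label{lem:chang}
Let $\nu$ be a probability distribution on $\Z_n$ with $\nu(x)\leq \exp(L)/n$ for all $x$. Then $\sum_{u\in\Lambda}|\widehat\nu(u)|^2\leq 2L$ for every dissociated set $\Lambda$.
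\end{lemma}

\begin{proof}
Put $s=\sum_{u\in\Lambda}|\widehat\nu(u)|^2$ and $f(x)=\sum_{u\in\Lambda}{\rm Re}\big(\overline{\widehat\nu(u)}e(ux)\big)$. Then $\sum_x\nu(x)f(x)=s$. For $t\geq0$ and $|y|\leq1$, convexity gives $\exp(ty)\leq\cosh t+y\sinh t$. Apply this to each term of $f$ with $t=|\widehat\nu(u)|$, and expand the product. As $\Lambda$ is dissociated, every term with a factor $\sinh$ has mean zero. Hence
$$
\frac1n\sum_x\exp(f(x))\leq\prod_{u\in\Lambda}\cosh|\widehat\nu(u)|\leq \exp(s/2).
$$
By Jensen's inequality, $s\leq\ln\sum_x\nu(x)\exp(f(x))\leq L+s/2$.
\end{proof}

In general, a set without large dissociated subsets may generate a very large subgroup. This cannot happen if the set is closed under multiplication by $q$.

\begin{lemma}\label{lem:span}
Let $K$ be a subgroup of $\Z_n$, and let $E\subseteq\Z_n$ satisfy $qE\subseteq E$. Then $E$ contains a dissociated set $\Lambda$ with $[\langle K,E\rangle:K]\leq(q+1)^{|\Lambda|}$.
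\end{lemma}

\begin{proof}
If $E\subseteq K$, take $\Lambda=\emptyset$. Otherwise choose $u\in E\setminus K$, and let $D\geq2$ be its order modulo $K$. Let $t\geq1$ be the largest integer with $1+q+\cdots+q^{t-1}<D$. Then
$$
[\langle K,u\rangle:K]=D\leq1+q+\cdots+q^t\leq(q+1)^t.
$$
A nontrivial signed sum of $1,q,\ldots,q^{t-1}$ is a nonzero integer of absolute value less than $D$. Hence no nontrivial signed sum of the block $\{u,qu,\ldots,q^{t-1}u\}\subseteq E$ lies in $K$.

Replace $K$ by $\langle K,u\rangle$, and repeat until the subgroup contains $E$. Let $\Lambda$ be the union of the blocks. Given a nontrivial signed sum of $\Lambda$, consider the last block that it involves. The sum is nonzero modulo the subgroup reached just before that block was chosen. Thus $\Lambda$ is dissociated. Multiplying the indices completes the proof.
\end{proof}

\section{The designed distance of a constacyclic code}\label{sec3}

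A {\it rank function} on $\Z_n$ is the rank function of a matroid \cite{Oxley}. That is, it is a nondecreasing integer-valued function $\rho$ on the subsets of $\Z_n$ such that $0\leq\rho(A)\leq|A|$ and
\begin{equation}\label{eq:sub}
\rho(A\cup A')+\rho(A\cap A')\leq\rho(A)+\rho(A').
\end{equation}
A set $A$ is {\it independent} if $\rho(A)=|A|$. The {\it closure} of $A$ is the set of all $x$ with $\rho(A\cup\{x\})=\rho(A)$, and it has the same rank as $A$. The following definition records the properties of ranks on which the methods of van Lint and Wilson \cite{vLW} are based.

\begin{definition}\label{def:delta}
A rank function $\rho$ on $\Z_n$ is admissible for $\C$ if the following hold.
\begin{enumerate}
\item[(R1)] $\rho(A+b)=\rho(qA)=\rho(A)$ for all $A\subseteq\Z_n$ and $b\in\Z_n$.
\item[(R2)] $\rho(\{0\})=1$.
\item[(R3)] $\rho(A)+\rho(B)\leq\rho(\Z_n)$ whenever $A+B\subseteq Z$.
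\end{enumerate}
The designed distance $\Delta(\C)$ is the least value of $\rho(\Z_n)$ over all admissible $\rho$.
\end{definition}

Condition (R3) is the inequality of the AB method in \cite{vLW}. By definition, $\Delta(\C)$ is the best bound that any combination of (R1), (R2), (R3) and the matroid axioms can prove.

We recall the shift bound \cite{vLW,Pellikaan}. For $F\subseteq\Z_n$, let $\mathcal I(F)$ be the smallest family of sets that contains $\emptyset$, is closed under translations, and contains $A\cup\{b\}$ whenever $A\in\mathcal I(F)$, $A\subseteq F$ and $b\notin F$. The {\it shift bound} of $\C$ is the minimum of $\max\{|A|:A\in\mathcal I(F)\}$ over all $\varphi$-invariant sets $F$ with $Z\subseteq F\neq\Z_n$. It is at least as large as the BCH and Hartmann-Tzeng bounds \cite{Pellikaan}.

\begin{lemma}\label{lem:ap}
Let $\rho$ be admissible. An arithmetic progression with first term $a$ and difference $b$ is independent, or its closure contains $a+\langle b\rangle$.
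\end{lemma}

\begin{proof}
If the progression is dependent, some term $a+jb$ lies in the closure of the $j$ terms before it. By (R1), the same is true for $a+j'b$ for every $j'\geq j$. The desired result follows by induction on $j'$.
\end{proof}

\begin{theorem}\label{thm:dominate}
The following hold.
\begin{enumerate}
\item $d(\C)\geq\Delta(\C)$.
\item $\Delta(\C)$ is at least the shift bound of $\C$.
\item $\Delta(\C)$ is at least the Roos bound. That is, let $\overline U$ and $V$ be nonempty arithmetic progressions with differences prime to $n$, and let $\emptyset\neq U\subseteq\overline U$ with $|\overline U|\leq|U|+|V|-1$. If $U+V\subseteq Z$, then $\Delta(\C)\geq|U|+|V|$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $(c_s)$ be a nonzero codeword with support $S$. Let $\rho(A)$ be the rank of the matrix $M_A=(\beta^{ras})_{a\in A,\,s\in S}$. Then $\rho(\Z_n)=|S|$ and (R2) holds. Translating $A$ rescales the columns, and multiplying $A$ by $q$ applies a field automorphism to the entries. This gives (R1). If $A+B\subseteq Z$, then $M_A\,{\rm diag}(c_s\beta^s)\,M_B^t=0$. The diagonal matrix is invertible, so (R3) follows.

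2. Let $\rho$ be admissible and let $F$ be the closure of $Z$. By (R2) and (R3), $\rho(Z)\leq\rho(\Z_n)-1$, so $F\neq\Z_n$. By (R1), $F$ is $\varphi$-invariant. If $A\subseteq F$ is independent and $b\notin F$, then $A\cup\{b\}$ is independent. Hence every member of $\mathcal I(F)$ is independent and has size at most $\rho(\Z_n)$.

3. Let $\rho$ be admissible and $w=\rho(\Z_n)$. By (R3), $\rho(U)+\rho(V)\leq w$. Since $\rho(U)\geq1$, Lemma \ref{lem:ap} gives $\rho(V)=|V|$. Then $\rho(\overline U)\leq\rho(U)+|V|-1<w$. By Lemma \ref{lem:ap}, $\overline U$ is independent. Hence $\rho(U)=|U|$ and $w\geq|U|+|V|$.
\end{proof}

To bound $\Delta(\C)$ from above, we need an admissible rank function of small rank. It does not have to come from a codeword. The construction below follows the usual way of obtaining matroids from submodular functions \cite{Oxley}.

\begin{theorem}\label{thm:matroid}
Let $\kappa>0$. Suppose that $|A||B|\leq\kappa^2$ whenever $A+B\subseteq Z$. Then $\Delta(\C)\leq\sqrt8\,\kappa+2$.
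\end{theorem}

\begin{proof}
Put $w=\max\{2,\lceil\sqrt8\,\kappa\rceil\}$. Since $\Delta(\C)\leq n$, we may assume that $w\leq n$. Define
$$
f(A,B)=w-|B|+|A\cap(T-B)|,\qquad
\rho(A)=\min\Big\{|A|,\ \min_{|B|\leq w/2}f(A,B)\Big\},
$$
where $B=\emptyset$ is allowed. Clearly, $0\leq\rho(A)\leq|A|$, and adding one element to $A$ increases $\rho(A)$ by $0$ or $1$. We prove (\ref{eq:sub}) in the following two cases.

{\it Case 1}: One of the two sets, say $A$, satisfies $\rho(A)=|A|$. Then (\ref{eq:sub}) is the sum of the inequalities $\rho(A\cup A')\leq\rho(A')+|A\setminus A'|$ and $\rho(A\cap A')\leq|A\cap A'|$.

{\it Case 2}: $\rho(A)=f(A,B)<|A|$ and $\rho(A')=f(A',B')<|A'|$, where $|B|,|B'|\leq w/2$. Put $A_0=A\setminus(T-B)$. Then $|A_0|>w-|B|\geq w/2$ and $A_0+B\subseteq Z$. By assumption,
$$
|B|\leq 2\kappa^2/w\leq w/4.
$$
Similarly, $|B'|\leq w/4$. Hence $|B\cup B'|\leq w/2$, and it suffices to prove that
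$$
f(A\cup A',B\cap B')+f(A\cap A',B\cup B')\leq f(A,B)+f(A',B').
$$
We have $|B\cap B'|+|B\cup B'|=|B|+|B'|$. Put $X=T-B$ and $X'=T-B'$. Then $T-(B\cap B')\subseteq X\cap X'$ and $T-(B\cup B')=X\cup X'$. Finally,
$$
|(A\cup A')\cap X\cap X'|+|A\cap A'\cap(X\cup X')|\leq|A\cap X|+|A'\cap X'|.
$$
Indeed, an element of $A\cap A'$ is counted equally often on both sides. An element of only one of $A$ and $A'$ is counted on the left only if it lies in $X\cap X'$, and it is then counted on the right too.

Therefore, $\rho$ is a rank function. We have $f(\Z_n,\emptyset)=w$, and $f(\Z_n,B)\geq w$ because $|T-B|\geq|B|$. Thus $\rho(\Z_n)=w$.

It remains to check that $\rho$ is admissible. We have $f(A+b,B-b)=f(A,B)$. Since $\varphi(T-B)=T-qB$, we also have $f(\varphi(A),qB)=f(A,B)$. As $qA$ is a translate of $\varphi(A)$, (R1) follows. Since $f(A,B)\geq w/2\geq1$ for $|B|\leq w/2$, (R2) holds. If $A+B\subseteq Z$, one of the two sets, say $B$, has size at most $\kappa\leq w/2$. Then
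$$
\rho(A)\leq f(A,B)=w-|B|\leq w-\rho(B),
$$
which is (R3). This completes the proof.
\end{proof}

\section{Sumsets in the defining set and the dual distance}\label{sec4}

By Lemma \ref{lem:mix}, a large sumset in $Z$ forces every distribution on $T$ to have large Fourier coefficients. For a spread-out $\varphi$-invariant distribution, Lemmas \ref{lem:chang} and \ref{lem:span} confine these coefficients to a small subgroup. If $d^\perp$ is large, we can reweight $T$ so that all nontrivial coefficients in this subgroup vanish. New large coefficients must then appear, and the following theorem results from repeating this step.

\begin{theorem}\label{thm:sumset}
Let $d^\perp\geq3$ and $A+B\subseteq Z$. Then
$$
|A||B|\leq 8n^2\,\frac{\ln(q+1)\,\ln(2n/d^\perp)}{\ln(d^\perp/2)}.
$$
\end{theorem}

\begin{proof}
We may assume that $A$ and $B$ are nonempty. Put
$$
\alpha=\sqrt{|A||B|}/n,\qquad L=\ln(2n/d^\perp),\qquad W(E)=\sum_{u\in E}W_{A,B}(u).
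$$
Recall that $W(\Z_n)\leq1$. We claim that every subgroup $K$ of $\Z_n$ with $|K|\leq d^\perp/2$ is properly contained in a subgroup $K'$ with
\begin{equation}\label{eq:step}
\ln[K':K]\leq\frac{8L\ln(q+1)}{\alpha^2}\,W(K'\setminus K).
\end{equation}

Let $H=\{x\in\Z_n:~ux=0\text{ for all }u\in K\}$, which has index $|K|$. By Lemma \ref{lem:coset}, every coset of $H$ meets $T$. Define $\nu(x)=0$ for $x\in Z$, and
$$
\nu(x)=\frac{1}{|K|\cdot|T\cap(x+H)|}\qquad\text{for }x\in T.
$$
Then $\nu$ is a probability distribution on $T$ with the following properties.
\begin{itemize}
\item By Lemma \ref{lem:coset}, $\nu(x)\leq2/d^\perp=\exp(L)/n$.
\item All cosets of $H$ have the same mass. Hence $\widehat\nu(u)=0$ for $u\in K\setminus\{0\}$.
\item The map $\varphi$ preserves $T$ and permutes the cosets of $H$. Hence $\nu\circ\varphi=\nu$, and so $|\widehat\nu(qu)|=|\widehat\nu(u)|$ for all $u$.
\end{itemize}
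For $0<\eta\leq1$, let $E_\eta=\{u:|\widehat\nu(u)|\geq\eta\}$. Then $qE_\eta\subseteq E_\eta$. By Lemma \ref{lem:chang}, every dissociated subset of $E_\eta$ has size at most $2L/\eta^2$. By Lemma \ref{lem:span},
\begin{equation}\label{eq:index}
\ln[\langle K,E_\eta\rangle:K]\leq\frac{2L\ln(q+1)}{\eta^2}.
\end{equation}
On the other hand, Lemma \ref{lem:mix} gives
$$
\alpha\leq\sum_{u\notin K}W_{A,B}(u)|\widehat\nu(u)|=\int_0^1W(E_\eta\setminus K)\,d\eta
\leq\frac\alpha2+\int_{\alpha/2}^1W(E_\eta\setminus K)\,d\eta .
$$
Since $\int_{\alpha/2}^1\alpha^2/(4\eta^2)\,d\eta<\alpha/2$, there is an $\eta$ with
\begin{equation}\label{eq:mass}
W(E_\eta\setminus K)>\frac{\alpha^2}{4\eta^2}.
\end{equation}
For this $\eta$, the subgroup $K'=\langle K,E_\eta\rangle$ properly contains $K$. Inequalities (\ref{eq:index}) and (\ref{eq:mass}) give (\ref{eq:step}), and the claim is proved.

Start with $K_0=\{0\}$ and apply the claim as long as possible. We obtain a chain $K_0\subset K_1\subset\cdots\subset K_t$ with $|K_t|>d^\perp/2$. The distribution $\nu$ changes at each step, but $W$ does not, and the sets $K_{j+1}\setminus K_j$ are disjoint. Summing (\ref{eq:step}) along the chain, we get that
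$$
\ln(d^\perp/2)<\ln|K_t|\leq\frac{8L\ln(q+1)}{\alpha^2}.
$$
This completes the proof.
\end{proof}

We now arrive at the main result of this paper.

\begin{theorem}\label{thm:main}
Let $\C$ be a $q$-ary constacyclic code of length $n$ with $\gcd(n,q)=1$ and $0<\dim(\C)<n$. Let $0<\delta\leq1$. Then the following hold.
\begin{enumerate}
\item If $d^\perp\geq3$, then
$$
\Delta(\C)\leq 8n\sqrt{\frac{\ln(q+1)\,\ln(2n/d^\perp)}{\ln(d^\perp/2)}}+2.
$$
\item If $\Delta(\C)\geq\delta n+2$, then $d^\perp\leq2n^{1-\delta^2/(128\ln(q+1))}$.
\item If $\Delta(\C)\geq\delta n+2$ and $d^\perp\geq\delta n$, then $n\leq(2/\delta)(q+1)^{64\delta^{-2}\ln(2/\delta)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Result 1 follows from Theorems \ref{thm:matroid} and \ref{thm:sumset}. Results 2 and 3 are trivial if $d^\perp\leq2$. Let $d^\perp\geq3$, and put $y=\ln(d^\perp/2)$ and $c=\delta^2/(64\ln(q+1))<1$. By Result 1,
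$$
cy\leq\ln(2n/d^\perp)=\ln n-y.
$$
Hence $y\leq(\ln n)/(1+c)\leq(1-c/2)\ln n$, which is Result 2. If also $d^\perp\geq\delta n$, then $\ln(\delta n/2)\leq y\leq c^{-1}\ln(2/\delta)$, which is Result 3.
\end{proof}

Result 2 concerns the true dual distance. By Theorem \ref{thm:dominate}, it applies whenever the BCH, Hartmann-Tzeng, Roos or shift bound of $\C$ is at least $\delta n+2$. Result 3 shows that a growing alphabet does not help unless $q$ is at least a fixed power of $n$, as it is for Reed-Solomon codes.

\section{Self-dual codes and the codes defined by Hamming weights}\label{sec5}

The consequence for a code and its dual is documented in the following theorem.

\begin{theorem}\label{thm:selfdual}
There is an absolute constant $n_0$ such that, for every code $\C$ as in Theorem \ref{thm:main} with $n\geq n_0$,
$$
\min\{\Delta(\C),\Delta(\C^\perp)\}\leq\min\{\Delta(\C),d^\perp\}\leq6n\sqrt{\frac{\ln(q+1)\,\ln\ln n}{\ln n}}.
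$$
In particular, this upper bound holds for $\Delta(\C)$ if $\C$ is self-dual.
\end{theorem}

\begin{proof}
The first inequality follows from Theorem \ref{thm:dominate}. The second is clear if $d^\perp<n/\sqrt{\ln n}$. Otherwise,
$$
\frac{\ln(2n/d^\perp)}{\ln(d^\perp/2)}\leq\Big(\frac12+o(1)\Big)\frac{\ln\ln n}{\ln n}.
$$
Since $8/\sqrt2<6$, the desired result follows from Theorem \ref{thm:main}.
\end{proof}

The binary self-dual cyclic codes of length $2n$ in \cite{CD,XF} have repeated roots. They are equivalent to $(u\,|\,u+v)$ codes built from a cyclic code $\C\supseteq\C^\perp$ of odd length $n$, and have minimum distance $\min\{2d(\C),d^\perp\}$. By Theorem \ref{thm:selfdual}, the resulting lower bound $\min\{2\Delta(\C),\Delta(\C^\perp)\}$ is $O(n\sqrt{\log\log n/\log n})$ for every choice of $\C$.

The following example is included to show that Theorem \ref{thm:selfdual} is sharp up to the power of $\log n$. It is a concatenation in the manner of Berlekamp and Justesen \cite{BJ}, with opposite components paired as in \cite{XF}.

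\begin{example}\label{exam}
{\rm
Let $q=3$, $m=2^k\geq4$ and $n=(3^m-1)/2$. Then $2n=4mn'$ with $n'$ odd. The $2m$ odd residues modulo $4m$ are $\pm3^j$ with $0\leq j<m$. Identify $\Z_{2n}$ with $\Z_{4m}\times\Z_{n'}$, and put $I=\{0,1,\ldots,(n'-1)/2\}$. Let $\C$ be the negacyclic code whose zeros $\beta^h$ have their exponents $h$ in
$$
\{(3^j,3^jx):~0\leq j<m,~x\in I\}\cup\{(-3^j,-3^jx):~0\leq j<m,~x\in\Z_{n'}\setminus I\}.
$$
This set is closed under multiplication by $3$, and contains exactly one of $h$ and $-h$ for each odd $h$. Hence $\C$ is self-dual. Let $H$ be the subgroup of $\Z_n$ of order $n'$. In each coset of $H$, the set $Z$ contains a progression with $(n'-1)/2$ terms whose difference generates $H$. For an admissible $\rho$, the closure of $Z$ misses a point of some coset. By Lemma \ref{lem:ap}, the progression in that coset is independent. Therefore, $\Delta(\C)\geq(n'+1)/2>n/(4m)$.
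}
\end{example}

We now turn to the first class of codes in \cite{CSXCD}. Let $q$ be odd, $m\geq2$ and $n=(q^m-1)/2$. Let $\wt(h)$ be the number of nonzero $q$-adic digits of $h$. For $i\in\{0,1\}$, the negacyclic code $\C_{(i,n)}$ has the zeros $\beta^h$ with $0<h<2n$, $h$ odd and $\wt(h)\equiv i\pmod2$. For $q=3$ and even $m\geq 4$, it is shown in \cite{CSXCD} that $\C_{(1,n)}$ is self-dual and that its BCH bound is at least of order $\sqrt n$. The authors asked for better lower bounds. For these codes the limit is a power of $n$ below that of Theorem \ref{thm:selfdual}. The proof uses the product formula for digital exponential sums, as in \cite{Gelfond}.

\begin{theorem}\label{thm:digits}
Let $\gamma_q=\max_{|z|=1}|1-z-z^2-\cdots-z^{q-1}|$. Then $\gamma_q<q$ and
$$
\Delta(\C_{(i,n)})\leq6\gamma_q^m+2\qquad\text{for }i\in\{0,1\}.
$$
For $q=3$, we have $\gamma_3=\sqrt5$ and $\Delta(\C_{(i,n)})=O(n^{0.733})$.
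\end{theorem}

\begin{proof}
The equality $\gamma_q=q$ would require $z=z^2=-1$, which is impossible. For $|z|=1$,
$$
|1-z-z^2|^2=|\overline z-z-1|^2=1+4({\rm Im}\,z)^2.
$$
Hence $\gamma_3=\sqrt5$, and $\log_3\sqrt5<0.733$.

If $\gamma_q^m>n/2$, the bound is trivial. Assume that $\gamma_q^m\leq n/2$, and put
$$
P(z)=\sum_{h=0}^{q^m-1}(-1)^{\wt(h)}z^h=\prod_{j=0}^{m-1}\Big(1-\sum_{a=1}^{q-1}z^{aq^j}\Big).
$$
Then $|P(z)|\leq\gamma_q^m$ for $|z|=1$. For $u\in\Z_n$, choose $z$ with $z^2=e(u)$. Then
$$
z\,\widehat{1_T}(u)=\sum_{x\in T}z^{1+2x}=\frac z2\sum_{x\in\Z_n}e(ux)\pm\frac{P(z)-P(-z)}4 .
$$
It follows that $|T|\geq(n-\gamma_q^m)/2\geq n/4$, and that $|\widehat{1_T}(u)|\leq\gamma_q^m/2$ for $u\neq0$. Apply Lemma \ref{lem:mix} to the uniform distribution on $T$. We get that $\sqrt{|A||B|}\leq2\gamma_q^m$ whenever $A+B\subseteq Z$. Since $2\sqrt8<6$, the desired result follows from Theorem \ref{thm:matroid}.
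\end{proof}

\section{Concluding remarks}\label{sec6}

The main results of this paper, for constacyclic codes of length prime to $q$, are summarized as follows.
\begin{enumerate}
\item A designed distance that dominates the BCH, Hartmann-Tzeng, Roos and shift bounds was shown to be controlled by the sumsets contained in the defining set (Theorems \ref{thm:dominate} and \ref{thm:matroid}).
\item A linear designed distance was shown to force a true dual distance of at most $n^{1-\Omega(1)}$ over any fixed field (Theorem \ref{thm:main}).
\item The designed distance of a self-dual code over a fixed field was shown to be $O(n\sqrt{\log\log n/\log n})$ (Theorem \ref{thm:selfdual}).
\end{enumerate}

Two problems remain. First, Theorem \ref{thm:selfdual} and Example \ref{exam} place the best exponent of $\log n$ between $1/2$ and $1$, and its exact value is not known to us. Second, no upper bound on the true minimum distance of self-dual codes is proved here, and the codes $\C_{(i,n)}$ may still be asymptotically good. Any proof that a self-dual family is good must use more than the properties in Definition \ref{def:delta}, for instance a counting argument or an estimate for character sums.

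\end{document}
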